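\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{notation}{Notation}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\CC}{\mathscr C}
\newcommand{\SSS}{\mathscr S}
\newcommand{\MMM}{\mathcal M}
\newcommand{\LLL}{\mathcal L}
\newcommand{\HHH}{\mathcal H}
\newcommand{\BBB}{\mathcal B}
\newcommand{\OOO}{\mathcal O}
\newcommand{\N}{\mathbb N}
\newcommand{\ut}{\mathbf 1}
\newcommand{\vt}{\mathbin{\overline{\otimes}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Bimod}{Bimod}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\title[Realization of rigid C$^*$-tensor categories]{Realization of rigid
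C$^*$-tensor categories via circular matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a small rigid C$^*$-tensor category with simple unit and spectrum of any
cardinality, we realize it fully faithfully as finite index bimodules of a free
group factor, and as finite index endomorphisms of a $\sigma$-finite factor of
type II$_\infty$ or III$_\lambda$, for any prescribed $\lambda$. This is a short
new proof of a theorem of Giorgetti and Yuan.

The proof takes a family of matrices with free circular entries and divides them
into blocks in two ways. The blocks whose sizes are the dimensions of the simple
objects carry an action of the category. The blocks of size one show that the
algebra comes from a subgroup of a free group. From free probability we need only
the moments and the polar decomposition of a circular element.
\end{abstract}

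\maketitle

\section{Introduction}

The endomorphisms of a factor form a C$^*$-tensor category under composition, and
so do its bimodules under Connes fusion. These categories encode the symmetries
that appear in the theory of subfactors \cite{J} and in algebraic Quantum Field
Theory. Finiteness of the Jones index can be read inside the category: it amounts
to the existence of a conjugate object, and the minimal index is the square of the
intrinsic dimension $d_X$ of Longo and Roberts \cite{L,LR}. A C$^*$-tensor category
in which all objects have conjugates is called rigid.

The realization problem asks whether every abstract rigid C$^*$-tensor category
occurs in this way, and over which factors. Popa solved the corresponding problem
for standard lattices by means of amalgamated free products \cite{P}, and Popa and
Shlyakhtenko showed that the factor can always be taken to be $L(F_\infty)$
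\cite{PS}. Guionnet, Jones and Shlyakhtenko gave a planar algebraic construction
\cite{GJS1,GJS2}. For categories with countable spectrum (set of isomorphism
classes of simple objects), realizations were found by Hayashi and Yamagami in the
amenable case \cite{HY}, by Yamagami in general \cite{Y}, and by Brothier,
Hartglass and Penneys over $L(F_\infty)$ \cite{BHP}. Giorgetti and Yuan \cite{GY}
removed the countability assumption and obtained factors of type III as well. The
extensions to C$^*$-algebras in \cite{HH} and to bicategories in \cite{GY2} use
these results as an input.

The aim of this note is to prove the realization theorem of
\cite[Theorems 5.2 and 5.3]{GY} by a short direct argument. Let $\CC$ be a small
rigid C$^*$-tensor category with simple unit and spectrum $\SSS$, and let
$\kappa\geq|\SSS|$ be an infinite cardinal. We construct fully faithful unitary
tensor functors from $\CC$ to the finite index bimodules of $L(F_\kappa)$, and to
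the finite index endomorphisms of $L(F_\kappa)\vt P$ for every properly infinite
factor $P$. The choice of $P$ gives type II$_\infty$ or any type III$_\lambda$
(Theorem \ref{thm_main}).

In \cite{BHP} and \cite{GY} one first builds an algebra out of the category, and
then has to find out which algebra it is. The identification goes through
decompositions into amalgamated free products and Dykema's calculus of
interpolated free group factors \cite{D1,D2}, see also \cite{H}. In \cite{GY},
fullness requires in addition a relative commutant theorem for amalgamated free
products that are not $\sigma$-finite. We proceed in the opposite order. We start
from an explicit algebra of matrices, which is easily seen to be an amplification
of $L(F_\kappa)$, and we let $\CC$ act on it. Two choices make this possible.
First, the diagonal of our matrices is diffuse, so it can be cut into pieces of
arbitrary sizes $d_\beta$ without changing the algebra. Second, each simple object
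is used $\kappa$ times. Then the number of generators between two pieces does not
depend on the fusion rules, and fullness follows from a single limit. We use no
Fock spaces over algebras, planar algebras, amalgamated free products or
interpolated free group factors, and modular theory enters only to name the type
of $L(F_\kappa)\vt P$.

Several ingredients are borrowed. Circular elements attached to the edges of a
fusion graph come from \cite{GJS1,GJS2,BHP}, and our operators $\Gamma_a(X)$ are
analogues of the operators $\rho_X(\Gamma(\xi))$ of \cite{GY}. The recursion in
Lemma \ref{lem_recursion} is the one that characterizes operator-valued
semicircular systems \cite{Sp,Sh}. Producing matrix units from the polar parts of
off-diagonal circular entries is Voiculescu's method for compressing free group
factors \cite{V}, and rescaling or recutting such matrices goes back to
R\u{a}dulescu \cite{R} and Dykema \cite{D2}. Controlling relative commutants by
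freeness is an idea of Popa, cf.\ \cite{P}. The last step, from functors to
endomorphisms, follows \cite[Section 5]{GY}. All of these are proved below in the
form we need.

The note has the following structure. Section \ref{sec_prelim} lists the standard
facts that we quote. In Section \ref{sec_construction} we define the algebra $N$,
enlarge $\CC$ to a category $\MMM$ of matrices over $N$, and compute the moments
of its generators. In Section \ref{sec_free} we show that $\MMM(\ut,\ut)$ is
$L(F_\kappa)$ (Theorem \ref{thm_free}). In Section \ref{sec_realization} we extend
the left tensor multiplication of $\CC$ to $\MMM$, compute the intertwiners, and
deduce the realization theorems.

\section{Preliminaries}\label{sec_prelim}

\subsection{Rigid C$^*$-tensor categories}

Throughout, $\CC$ is a small rigid C$^*$-tensor category with simple unit $\ut$,
closed under finite direct sums and subobjects. Zero objects are left out. We fix
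a set $\SSS\ni\ut$ of representatives of the simple objects and an infinite
cardinal $\kappa\geq|\SSS|$. We may assume that $\SSS$ is infinite. Otherwise we
replace $\CC$ by the category of its finitely supported $\mathbb Z$-graded objects,
which has countably infinite spectrum and contains $\CC$ as a full tensor
subcategory. We may also assume that $\CC$ is strict, and we write $XY$ for
$X\otimes Y$.

The following facts can be found in \cite{LR} or \cite[Chapter 2]{NT}. Every object
is a finite direct sum of simple ones. By Frobenius reciprocity,
\begin{equation}\label{eq_frob}
\text{for all $\beta,\gamma\in\SSS$ there is $\alpha\in\SSS$ with
$\Hom(\gamma,\beta\alpha)\neq0$.}
\end{equation}
Standard solutions of the conjugate equations define faithful positive functionals
$\tr$ on the algebras $\Hom(X,X)$, with $\tr(fh)=\tr(hf)$ and
$\tr(f\otimes h)=\tr(f)\tr(h)$ whenever these expressions make sense. The
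dimension $d_X=\tr(1_X)$ is at least $1$, and $d_\ut=1$. If
$\bar r\in\Hom(\ut,\alpha\bar\alpha)$ belongs to a standard solution, the partial
trace
\[
\tr_\alpha(h)=(1_X\otimes\bar r^*)(h\otimes1_{\bar\alpha})(1_Y\otimes\bar r)
\in\Hom(Y,X),\qquad h\in\Hom(Y\alpha,X\alpha),
\]
satisfies, for $f\in\Hom(X,Y)$ and $Z\in\CC$,
\begin{equation}\label{eq_partial}
\tr(\tr_\alpha(h)f)=\tr(h(f\otimes1_\alpha)),\qquad
\tr_\alpha(1_Z\otimes h)=1_Z\otimes\tr_\alpha(h).
\end{equation}

\begin{notation}
For every $X\in\CC$ we fix a finite set $\OOO(X)$ of isometries
$u\in\Hom(\beta_u,X)$, $\beta_u\in\SSS$, with $\sum_u uu^*=1_X$. For
$\beta\in\SSS$ we take $\OOO(\beta)=\{1_\beta\}$.
\end{notation}

For a factor $\Phi$, let $\End(\Phi)$ be the C$^*$-tensor category of its normal
unital $*$-endomorphisms. An arrow $s:\sigma\to\sigma'$ is an element $s\in\Phi$
with $s\sigma(\cdot)=\sigma'(\cdot)s$. The tensor product is composition on
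objects, and $s\otimes t=s\sigma(t)$ on arrows. Let $\Bimod(\Phi)$ be the category
of Hilbert $\Phi$-$\Phi$ bimodules with Connes fusion $\boxtimes$. We write
$\End_0(\Phi)$ and $\Bimod_0(\Phi)$ for the full subcategories of objects of finite
index, that is, of objects having a conjugate \cite{L,LR}. A unitary tensor functor
carries solutions of the conjugate equations to solutions. Hence, when it is
defined on $\CC$, it automatically takes values in these subcategories.

\subsection{Circular elements}

Let $(Q,\tau)$ be a von Neumann algebra with a faithful normal tracial state, and
let $c\in Q$ be a circular element with $\tau(c^*c)=1$. Recall that $\|c\|=2$. We
use two facts.
\begin{enumerate}
\item[(C1)] Let $c$ be $*$-free from a subalgebra $Q_0$, and let $w$ be a word in
$c$, $c^*$ and elements of $Q_0$. Then
\[
\tau(cw)=\sum_{w=w'c^*w''}\tau(w')\tau(w'').
\]
\item[(C2)] In the polar decomposition $c=u|c|$, the element $u$ is a Haar unitary
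which is $*$-free from $|c|$, and the distribution of $|c|$ has no atoms. In
particular, $W^*(|c|)$ is generated by a Haar unitary.
\end{enumerate}
Here and below, a sum of this kind runs over the positions in the word at which the
displayed letter occurs, and an empty word stands for the identity. Fact (C1) is
the moment-cumulant formula, because the only nonzero free cumulants involving $c$
or $c^*$ are those of the pairs $(c,c^*)$ and $(c^*,c)$, which equal $1$
\cite[Lecture 11]{NS}. Fact (C2) is due to Voiculescu \cite{V}, see also
\cite[Lecture 15]{NS}.

We also use a familiar consequence of the GNS construction. Given two von Neumann
algebras with faithful normal tracial states, a unital trace-preserving
$*$-homomorphism from a weakly dense unital $*$-subalgebra of the first into the
second extends uniquely to a normal trace-preserving $*$-homomorphism.

\section{From rigid C$^*$-tensor categories to operator algebras via circular
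matrices}\label{sec_construction}

Partition $\SSS$ into countably infinite subsets, and take one copy of the
half-line $[0,\infty)$ for each of them. Enumerate each subset and lay consecutive
intervals $J_\beta$ of lengths $d_\beta$ along its half-line, with $\ut$ coming
first in its subset. Since $d_\beta\geq1$, these intervals cover the half-lines.
The half-lines are also covered by the unit intervals $[n,n+1)$, $n\geq0$, which we
call cells. Let $K$ be the set of all cells, so that $|K|=|\SSS|$. Each $J_\beta$
meets finitely many cells, each cell meets finitely many $J_\beta$, and $J_\ut$ is
itself a cell, which we denote by $o$.

Fix a set $I$ of cardinality $\kappa$. Let $(Q,\tau)$ be the tracial free product
of the algebras $L^\infty(k)$, $k\in K$, with Lebesgue measure, and of algebras
$W^*(c^i_{kl})$, $i\in I$, $k,l\in K$, each generated by a circular element. We
work in $Q\vt\BBB(\ell^2(K))$, with matrix units $e_{kl}$ and trace
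$\Tr(y)=\sum_k\tau(y_{kk})$. The diagonal subalgebra
\[
A=\bigoplus_{k\in K}L^\infty(k)\otimes e_{kk}
\]
is the algebra of bounded measurable functions on the half-lines. Let $p_\beta\in A$
be the characteristic function of $J_\beta$. Put $D=L^\infty[0,1)$, and let
$\pi_\beta:D\to Ap_\beta$ be the isomorphism given by the increasing affine
bijection between $[0,1)$ and $J_\beta$. Then
\[
\sum_{\beta\in\SSS}p_\beta=1,\qquad \Tr(\pi_\beta(g))=d_\beta\int g,\quad g\in D.
\]
Regard $c^i=(c^i_{kl})_{k,l}$ as a formal matrix. Each $p_\beta$ has finitely many
nonzero entries, so the blocks
\[
x^i_{\beta\gamma}=p_\beta\,c^i\,p_\gamma,\qquad i\in I,\ \beta,\gamma\in\SSS,
\]
are finite matrices over $Q$. Note that $x^i_{\ut\ut}=c^i_{oo}\otimes e_{oo}$.

\begin{definition}
We call \textbf{letters} the elements $\pi_\beta(g)$, $x^i_{\beta\gamma}$ and
$(x^i_{\beta\gamma})^*$, and we let $N$ be the von Neumann algebra they generate.
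\end{definition}

\begin{lemma}\label{lem_blocks}
For $x=x^i_{\beta\gamma}$ and every word $w$ in the letters,
\[
\Tr(xw)=\sum_{w=w'x^*w''}\Tr(p_\gamma w')\Tr(p_\beta w'').
\]
\end{lemma}

\begin{proof}
We have $\Tr(xw)=\sum_{k,l}\tau\big(c^i_{kl}\,(p_\gamma wp_\beta)_{lk}\big)$, a
finite sum. Expand the matrix product $p_\gamma wp_\beta$ and apply (C1) to
$c^i_{kl}$. The element $(c^i_{kl})^*$ appears only as the $(l,k)$ entry of the
matrix $(c^i)^*$ in a letter $p_{\gamma'}(c^i)^*p_{\beta'}$. An occurrence
$w=w'\,p_{\gamma'}(c^i)^*p_{\beta'}\,w''$ of such a letter contributes
\[
\sum_{k,l}\tau\big((p_\gamma w'p_{\gamma'})_{ll}\big)\,
\tau\big((p_{\beta'}w''p_\beta)_{kk}\big)
=\Tr(p_\gamma w'p_{\gamma'})\Tr(p_{\beta'}w''p_\beta).
\]
By the trace property, this vanishes unless $\gamma'=\gamma$ and $\beta'=\beta$.
\end{proof}

We now enlarge $\CC$ by taking matrices over $N$ as arrows. Let $N$ act on a Hilbert
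space $\HHH$, and put
\[
\HHH(X)=\bigoplus_{\beta\in\SSS}\Hom(\beta,X)\otimes p_\beta\HHH,\qquad X\in\CC,
\]
where $\Hom(\beta,X)$ has the inner product $\langle u,u'\rangle1_\beta=u^*u'$. An
arrow $f\in\Hom(X,Y)$ maps $\HHH(X)$ to $\HHH(Y)$ by composition on the first leg.
This is a faithful $*$-functor, and we identify arrows with the corresponding
operators. In particular $\HHH(\beta)=p_\beta\HHH$ and $1_\beta=p_\beta$.

\begin{definition}
Let $\MMM(X,Y)$ be the space of bounded operators $T:\HHH(X)\to\HHH(Y)$ such that
$u'^*Tu\in p_{\beta_{u'}}Np_{\beta_u}$ for all $u\in\OOO(X)$, $u'\in\OOO(Y)$. For
$T\in\MMM(X,X)$ put $\Tr(T)=\sum_{u\in\OOO(X)}\Tr(u^*Tu)$. We write
$M=\MMM(\ut,\ut)=p_\ut Np_\ut$.
\end{definition}

These spaces are closed under composition and adjoints, and
$\Hom(X,Y)\subset\MMM(X,Y)$. The functional $\Tr$ is finite, faithful, normal and
tracial. It extends $\tr$ because $\Tr(p_\beta)=d_\beta$. For objects
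$X_1,\dots,X_n$, the linking algebra $\LLL(X_1,\dots,X_n)=(\MMM(X_j,X_i))_{i,j}$ is
a von Neumann algebra, isomorphic to a corner of finite trace in a matrix algebra
over $N$.

Let $E:\MMM(X,Y)\to\Hom(X,Y)$ be the orthogonal projection for the norm
$\|T\|_2=\Tr(T^*T)^{1/2}$. It is characterized by $\Tr(Tf)=\tr(E(T)f)$ for all
$f\in\Hom(Y,X)$. It commutes with adjoints and with composition by arrows of $\CC$
on either side, and it is given by
\begin{equation}\label{eq_E}
E(T)=\sum_{\substack{u\in\OOO(X),\ u'\in\OOO(Y)\\ \beta_u=\beta_{u'}}}
d_{\beta_u}^{-1}\Tr(u'^*Tu)\,u'u^*.
\end{equation}

\begin{notation}
Let $\Lambda=\SSS\times I$. For $a=(\alpha,i)\in\Lambda$ we write $Xa$, $1_a$,
$\tr_a$ for $X\alpha$, $1_\alpha$, $\tr_\alpha$. Given $\beta,\gamma\in\SSS$, the
set of pairs $(a,v)$ with $a\in\Lambda$, $v\in\OOO(\beta a)$ and $\beta_v=\gamma$
has cardinality $\kappa$, by \eqref{eq_frob}. We choose a bijection of this set
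with $I$, and rename the letters $x^i_{\beta\gamma}$ accordingly as
$y_{\beta,a,v}\in p_\beta Np_{\beta_v}$.
\end{notation}

For $g\in D$, $a\in\Lambda$ and $X\in\CC$, define $g(X)\in\MMM(X,X)$ and
$\Gamma_a(X)\in\MMM(Xa,X)$ by
\begin{align*}
g(X)&=\sum_{u\in\OOO(X)}u\,\pi_{\beta_u}(g)\,u^*,\\
\Gamma_a(X)&=\sum_{u\in\OOO(X)}\ \sum_{v\in\OOO(\beta_ua)}
d_{\beta_u}^{-1/2}\,u\,y_{\beta_u,a,v}\,v^*(u^*\otimes1_a).
\end{align*}
Let $f\in\Hom(X,Y)$, $u\in\OOO(X)$ and $u'\in\OOO(Y)$. Then $u'^*fu$ is a scalar if
$\beta_u=\beta_{u'}$, and is zero otherwise. Hence both families are natural:
\begin{equation}\label{eq_natural}
f\,g(X)=g(Y)f,\qquad f\,\Gamma_a(X)=\Gamma_a(Y)(f\otimes1_a).
\end{equation}
Moreover, $g\mapsto g(X)$ is a unital $*$-homomorphism, and for $T\in\MMM(X,Y)$
\begin{equation}\label{eq_g}
E(g(X))=\Big(\int g\Big)1_X,\qquad E(g(Y)T)=E(Tg(X)).
\end{equation}
The first identity follows from \eqref{eq_E}, the second from \eqref{eq_natural}
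and the trace property.

A \textbf{monomial} is a composable string of symbols of the forms $f$ (an arrow
of $\CC$), $g(X)$, $\Gamma_a(X)$ and $\Gamma_a(X)^*$. We use the same name for the
string and for its product. The letters of $N$ are multiples of monomials, since
$\pi_\beta(g)=g(\beta)$ and $y_{\beta,a,v}=d_\beta^{1/2}\Gamma_a(\beta)v$.
Therefore the monomials span a weakly dense, hence $\|\cdot\|_2$-dense, subspace of
each $\MMM(X,Y)$.

\begin{lemma}\label{lem_recursion}
Let $W$ be a monomial. Whenever the left-hand side is defined,
\begin{align}
E(\Gamma_a(X)W)&=\sum_{W=W'\Gamma_a(Y)^*W''}\tr_a(E(W'))\,E(W''),\label{eq_rec1}\\
E(\Gamma_a(X)^*W)&=\sum_{W=W'\Gamma_a(Y)W''}(E(W')\otimes1_a)\,E(W'').\label{eq_rec2}
\end{align}
In these sums $a\in\Lambda$ is fixed and $Y$ is arbitrary.
\end{lemma}

\begin{proof}
First let $W\in\MMM(X,Xa)$. By definition,
\[
\Tr(\Gamma_a(X)W)=\sum_{u\in\OOO(X)}\ \sum_{v\in\OOO(\beta_ua)}
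d_{\beta_u}^{-1/2}\Tr\big(y_{\beta_u,a,v}\cdot v^*(u^*\otimes1_a)Wu\big).
\]
Each symbol in $W$ is a finite linear combination of terms $t'nt^*$, where $n$ is a
letter and $t,t'$ are arrows of $\CC$ with source in $\SSS$. Arrows between elements
of $\SSS$ are scalars or zero. So $v^*(u^*\otimes1_a)Wu$ expands into a linear
combination of words in the letters. The letter $y_{\beta_u,a,v}^*$ arises only
from symbols $\Gamma_a(Y)^*$, through the terms
\[
d_{\beta_u}^{-1/2}(u'\otimes1_a)\,v\,y_{\beta_u,a,v}^*\,u'^*,\qquad
u'\in\OOO(Y),\ \beta_{u'}=\beta_u.
\]
By Lemma \ref{lem_blocks}, an occurrence $W=W'\Gamma_a(Y)^*W''$ thus contributes
\begin{align*}
&\sum_{u,u',v}d_{\beta_u}^{-1}
\Tr\big(v^*(u^*\otimes1_a)W'(u'\otimes1_a)v\big)\Tr(u'^*W''u)\\
&\qquad=\sum_{u,u'}\Tr\big(W'(u'u^*\otimes1_a)\big)\,d_{\beta_u}^{-1}\Tr(u'^*W''u)
=\Tr\big(W'(E(W'')\otimes1_a)\big),
\end{align*}
where the last equality is \eqref{eq_E}. This proves
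\begin{equation}\label{eq_trace}
\Tr(\Gamma_a(X)W)=\sum_{W=W'\Gamma_a(Y)^*W''}\tr\big(E(W')(E(W'')\otimes1_a)\big).
\end{equation}
For $W\in\MMM(Xa,X)$ we have
$\Tr(\Gamma_a(X)^*W)=\overline{\Tr(\Gamma_a(X)W^*)}$, so \eqref{eq_trace} gives
\[
\Tr(\Gamma_a(X)^*W)=\sum_{W=W'\Gamma_a(Y)W''}\tr\big((E(W')\otimes1_a)E(W'')\big).
\]
For general $W$, apply these two formulas to $Wf$, where $f$ is any arrow of $\CC$
for which the trace is defined. The characterization of $E$ and \eqref{eq_partial}
then give \eqref{eq_rec1} and \eqref{eq_rec2}.
\end{proof}

\section{The free group factor}\label{sec_free}

To identify $N$ we forget the intervals $J_\beta$ and return to the cells.

\begin{theorem}\label{thm_free}
$M\cong L(F_\kappa)$ and $N\cong L(F_\kappa)\vt\BBB(\ell^2(K))$. In particular,
every linking algebra $\LLL(X_1,\dots,X_n)$ is a factor of type II$_1$.
\end{theorem}

\begin{proof}
The algebras $\pi_\beta(D)$ generate $A$. Since each cell meets finitely many
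$J_\beta$, the element $c^i_{kl}\otimes e_{kl}$ is a finite sum of elements
$(1\otimes e_{kk})x^i_{\beta\gamma}(1\otimes e_{ll})$. Conversely,
$x^i_{\beta\gamma}$ is a finite sum of elements
$p_\beta(c^i_{kl}\otimes e_{kl})p_\gamma$. So $N$ is generated by $A$ and the
elements $c^i_{kl}\otimes e_{kl}$.

Write $c^i_{kl}=u^i_{kl}|c^i_{kl}|$. Choose Haar unitaries $h^i_{kl}$ generating
$W^*(|c^i_{kl}|)$ and $z_k$ generating $L^\infty(k)$. By (C2), all the $z_k$,
$u^i_{kl}$, $h^i_{kl}$ together form a $*$-free family of Haar unitaries. They
freely generate a group $G$ of cardinality $\kappa$, and $\tau$ vanishes on
$G\setminus\{1\}$. Taking polar decompositions, we see that $N$ is generated by
\begin{equation}\label{eq_generators}
z_k\otimes e_{kk},\qquad u^i_{kl}\otimes e_{kl},\qquad h^i_{kl}\otimes e_{ll}.
\end{equation}

Fix $j\in I$, and put $t_o=1$ and $t_k=u^j_{ok}$ for $k\neq o$. Conjugation by the
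unitary $U=\sum_kt_k\otimes e_{kk}$ sends $s\otimes e_{kl}$ to
$t_kst_l^{-1}\otimes e_{kl}$. It fixes $p_\ut=1\otimes e_{oo}$, and it sends
$u^j_{ok}\otimes e_{ok}$ to $1\otimes e_{ok}$ for $k\neq o$. Hence $UNU^*$ contains
all the matrix units $1\otimes e_{kl}$. By \eqref{eq_generators},
\[
UNU^*=G_0''\vt\BBB(\ell^2(K)),\qquad M\cong G_0''\cong L(G_0),
\]
where $G_0$ is the subgroup of $G$ generated by the elements $t_kz_kt_k^{-1}$,
$t_ku^i_{kl}t_l^{-1}$ and $t_lh^i_{kl}t_l^{-1}$.

By the Nielsen--Schreier theorem $G_0$ is free, and its rank is at most $\kappa$.
It contains the free generators $u^i_{oo}$, $i\in I$, of $G$. Sending the other
free generators of $G$ to $1$ maps $G_0$ onto $F_\kappa$, so the rank is exactly
$\kappa$.
\end{proof}

\section{Realization as endomorphisms and as bimodules}\label{sec_realization}

For $Z\in\CC$ and a monomial $W$, let $\rho_Z(W)$ be the monomial obtained by the
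substitutions
\[
f\mapsto1_Z\otimes f,\quad g(X)\mapsto g(ZX),\quad
\Gamma_a(X)\mapsto\Gamma_a(ZX),\quad\Gamma_a(X)^*\mapsto\Gamma_a(ZX)^*.
\]
For the moment this is only an operation on strings.

\begin{proposition}\label{prop_action}
The substitutions extend to normal linear maps $\rho_Z:\MMM(X,Y)\to\MMM(ZX,ZY)$
which preserve products, adjoints and identities. Moreover $\rho_\ut=\mathrm{id}$,
$\rho_Z\rho_{Z'}=\rho_{ZZ'}$, and
\begin{equation}\label{eq_intertwine}
(f\otimes1_Y)\,\rho_Z(T)=\rho_{Z'}(T)\,(f\otimes1_X),\qquad
f\in\Hom(Z,Z'),\ T\in\MMM(X,Y).
\end{equation}
\end{proposition}

\begin{proof}
We claim that every monomial $W$ satisfies
\begin{equation}\label{eq_equivariant}
E(\rho_Z(W))=1_Z\otimes E(W).
\end{equation}
We use induction on the number $n$ of symbols $\Gamma$ or $\Gamma^*$ in $W$. If
$n=0$, then \eqref{eq_natural} gives $W=fg(X)$ and
$\rho_Z(W)=(1_Z\otimes f)g(ZX)$ with the same $f$ and $g$, and \eqref{eq_g}
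applies. Let $n>0$. An initial symbol $f$ can be pulled out of $E$, and an initial
symbol $g(Y)$ can be moved to the end by \eqref{eq_g}, in $W$ and in $\rho_Z(W)$
alike. So we may assume that $W$ begins with some $\Gamma_a(X)$ or
$\Gamma_a(X)^*$. Apply Lemma \ref{lem_recursion} to $W$ and to $\rho_Z(W)$. The two
sums run over the same positions, and the inductive hypothesis applies to each $W'$
and $W''$. Since $1_Z\otimes(\cdot)$ commutes with composition, with
$(\cdot)\otimes1_a$ and with $\tr_a$, the claim follows.

Taking traces in \eqref{eq_equivariant}, we get $\Tr(\rho_Z(W))=d_Z\Tr(W)$ for
monomials $W\in\MMM(X,X)$. The substitutions respect concatenation and adjoints of
strings. Hence $\|\rho_Z(T)\|_2^2=d_Z\|T\|_2^2$ for every formal linear combination
$T$ of monomials in $\MMM(X,Y)$. As $\Tr$ is faithful, $\rho_Z$ is well defined on
the span of the monomials. It gives a unital $*$-homomorphism from a weakly dense
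$*$-subalgebra of $\LLL(X_1,\dots,X_n)$ into $\LLL(ZX_1,\dots,ZX_n)$ which
preserves the normalized traces. It therefore extends normally.

It suffices to check the remaining identities on single symbols. There the first
two are clear, and \eqref{eq_intertwine} follows from \eqref{eq_natural} and the
interchange law in $\CC$.
\end{proof}

In particular, each object $X$ gives a normal unital $*$-homomorphism
$\rho_X:M\to\MMM(X,X)$.

\begin{proposition}\label{prop_full}
For all $X,Y\in\CC$,
\[
\{T\in\MMM(X,Y):\ T\rho_X(m)=\rho_Y(m)T\text{ for all }m\in M\}=\Hom(X,Y).
\]
\end{proposition}

\begin{proof}
The inclusion $\supset$ is a case of \eqref{eq_intertwine}. For the converse, choose
distinct elements $a_1,a_2,\dots$ of $\{\ut\}\times I$ and put
$m_n=\Gamma_{a_n}(\ut)\in M$. Each $m_n$ is one of the letters $x^i_{\ut\ut}$, so
$\|m_n\|=2$. We claim that for all $X,Y$, all $T\in\MMM(X,Y)$ and all
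$R\in\MMM(Y,X)$,
\begin{equation}\label{eq_limit}
\lim_n\Tr\big(\rho_Y(m_n)\,T\,\rho_X(m_n)^*R\big)=\Tr(E(T)R).
\end{equation}
If $T$ and $R$ are monomials, then for large $n$ they do not involve $a_n$. The sum
in \eqref{eq_trace} for $\Gamma_{a_n}(Y)\,T\,\Gamma_{a_n}(X)^*R$ then has the
single term $\tr(E(T)E(R))=\Tr(E(T)R)$. The general case follows by density, since
both bilinear forms in \eqref{eq_limit} are bounded by $4\|T\|_2\|R\|_2$, uniformly
in $n$.

Now let $T$ be an intertwiner. Then
\[
\Tr\big(\rho_Y(m_n)\,T\,\rho_X(m_n)^*R\big)
=\Tr\big(\rho_X(m_n)\,1_X\,\rho_X(m_n)^*RT\big).
\]
Applying \eqref{eq_limit} to both sides gives $\Tr(E(T)R)=\Tr(TR)$ for all $R$.
Thus $T=E(T)\in\Hom(X,Y)$.
\end{proof}

What remains is a formal translation of these two propositions.

\begin{theorem}\label{thm_endos}
For every properly infinite factor $P$ there is a fully faithful unitary tensor
functor $F:\CC\to\End_0(L(F_\kappa)\vt P)$.
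\end{theorem}

\begin{proof}
Put $\Phi=M\vt P$, which is $L(F_\kappa)\vt P$ by Theorem \ref{thm_free}. We work
in the spaces $\MMM(X,Y)\vt P$, and keep writing $f$ and $\rho_Z$ for $f\otimes1_P$
and $\rho_Z\otimes\mathrm{id}_P$. The identities of Proposition \ref{prop_action}
still hold.

In the $\sigma$-finite factor $\LLL(\ut,X)\vt\BBB(\ell^2(\N))$, the projections
$1_X\otimes1$ and $1_\ut\otimes1$ are infinite, hence equivalent. Since $P$
contains a unital copy of $\BBB(\ell^2(\N))$, there is a unitary
$V_X\in\MMM(X,\ut)\vt P$. We take $V_\ut=1$. For $m\in\Phi$ and $f\in\Hom(X,Y)$,
define
\[
F(X)(m)=V_X\rho_X(m)V_X^*,\qquad F(f)=V_YfV_X^*.
\]
By \eqref{eq_intertwine}, $F$ is a $*$-functor into $\End(\Phi)$. It is faithful,
and $F(\ut)=\mathrm{id}$. If $t:F(X)\to F(Y)$ is an arrow, then $V_Y^*tV_X$
intertwines $\rho_X$ and $\rho_Y$. In particular it commutes with $1\otimes P$, so
it lies in $\MMM(X,Y)\otimes1$ because $P$ is a factor. By Proposition
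\ref{prop_full} it lies in $\Hom(X,Y)$. Thus $F$ is full.

Let $U_{X,Y}=V_X\rho_X(V_Y)$, a unitary in $\MMM(XY,\ut)\vt P$. For
$f\in\Hom(X,X')$ and $h\in\Hom(Y,Y')$, Proposition \ref{prop_action} gives
\[
F(X)(F(Y)(m))=U_{X,Y}\,\rho_{XY}(m)\,U_{X,Y}^*,\qquad
F(f)\otimes F(h)=U_{X',Y'}(f\otimes h)U_{X,Y}^*.
\]
Hence $J_{X,Y}=V_{XY}U_{X,Y}^*\in\Phi$ is a natural unitary from $F(X)\otimes F(Y)$
to $F(XY)$. We have $J_{\ut,X}=J_{X,\ut}=1$, and
\[
J_{XY,Z}\,J_{X,Y}=V_{XYZ}\,\rho_{XY}(V_Z)^*\rho_X(V_Y)^*V_X^*
=J_{X,YZ}\,F(X)(J_{Y,Z}),
\]
which is the associativity condition. So $(F,J)$ is a unitary tensor functor.
\end{proof}

\begin{theorem}\label{thm_bimodules}
There is a fully faithful unitary tensor functor $\CC\to\Bimod_0(L(F_\kappa))$.
\end{theorem}

\begin{proof}
Let $H_X$ be the $\|\cdot\|_2$-completion of $\MMM(\ut,X)$, with the $M$-$M$
bimodule structure $m\cdot\xi\cdot m'=\rho_X(m)\xi m'$. Arrows of $\CC$ act by
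left multiplication. By the commutation theorem for $\LLL(\ut,X,Y)$, the bounded
right $M$-linear maps $H_X\to H_Y$ are exactly the left multiplications by elements
of $\MMM(X,Y)$. Proposition \ref{prop_full} then says that $X\mapsto H_X$ is a
fully faithful $*$-functor.

For $\xi,\xi'\in\MMM(\ut,X)$ and $\eta,\eta'\in\MMM(\ut,Y)$, the inner product of
$\xi\boxtimes\eta$ and $\xi'\boxtimes\eta'$ is $\Tr(\eta^*\rho_Y(\xi^*\xi')\eta')$.
Therefore
\[
H_X\boxtimes H_Y\to H_{YX},\qquad\xi\boxtimes\eta\mapsto\rho_Y(\xi)\eta,
\]
is an isometric bimodule map. Since $\LLL(\ut,X)$ is a II$_1$ factor, there are
finitely many $\xi_j\in\MMM(\ut,X)$ with $\sum_j\xi_j\xi_j^*=1_X$. Every
$\zeta\in\MMM(\ut,YX)$ is the image of $\sum_j\xi_j\boxtimes\rho_Y(\xi_j)^*\zeta$,
so the map is unitary. It is natural by \eqref{eq_intertwine}, and it is the unit
constraint when $X$ or $Y$ is $\ut$. It is associative, because both bracketings of
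$\xi\boxtimes\eta\boxtimes\zeta$ in $H_X\boxtimes H_Y\boxtimes H_Z$ are sent to
$\rho_{ZY}(\xi)\rho_Z(\eta)\zeta$.

We have thus realized the category $\CC^{\mathrm{rev}}$, with the reversed tensor
product, over $M\cong L(F_\kappa)$. Applying this result to $\CC^{\mathrm{rev}}$ in
place of $\CC$ proves the theorem.
\end{proof}

\begin{theorem}\label{thm_main}
Let $\CC$ be a small rigid C$^*$-tensor category with simple unit and spectrum
$\SSS$, and let $\kappa\geq|\SSS|$ be an infinite cardinal. Then $\CC$ is unitarily
tensor equivalent to a full tensor subcategory of each of the following:
\begin{enumerate}
\item the finite index bimodules of the II$_1$ factor $L(F_\kappa)$;
\item the finite index endomorphisms of the II$_\infty$ factor
$L(F_\kappa)\vt\BBB(\HHH)$, for any infinite-dimensional Hilbert space $\HHH$;
\item the finite index endomorphisms of a $\sigma$-finite factor of type
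III$_\lambda$, for any prescribed $\lambda\in[0,1]$.
\end{enumerate}
If $\SSS$ is infinite, countable or not, one can take $L(F_\kappa)=L(F_\SSS)$.
\end{theorem}

\begin{proof}
Part (1) is Theorem \ref{thm_bimodules}, and part (2) is Theorem \ref{thm_endos}
with $P=\BBB(\HHH)$. For (3), let $P$ be a factor of type III$_\lambda$ with a
faithful normal state $\varphi$. The product of the trace of $M$ with $\varphi$ is
a faithful normal state on $M\vt P$, with modular group
$\mathrm{id}\otimes\sigma^\varphi$. So $M\vt P$ is $\sigma$-finite, and its
continuous core is the tensor product of the factor $M$ with the core of $P$. It
therefore has the same flow of weights as $P$, hence the same type.
\end{proof}

\begin{remark}
For infinite $\SSS$, the choice $\kappa=|\SSS|$, $\HHH=\ell^2(\SSS)$ in (2) gives,
up to isomorphism, the factor that Giorgetti and Yuan obtain from the trivial
Tomita structure \cite[Theorem 4.1]{GY}. Our type III factors are tensor products,
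and we do not claim that they are isomorphic to those defined in \cite{GY} by
nontrivial Tomita structures. The questions raised there on realizations over
hyperfinite factors and over free Araki--Woods factors are not addressed by our
argument.
\end{remark}

\end{document}
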